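# Quantifying many-body learning optimally: Exact scores and exponential memory capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matter driven far from equilibrium acquires information about its drive. A variational autoencoder has been found, in simulations of a spin glass, to register more of this learning than absorbed power does. But any one readout only bounds the learning from below. We calculate the best score that *any* readout of the configuration can achieve. For the same spin glass, at any positive temperature and in the thermodynamic limit, this score is a staircase function of the number of fields per drive. The last step gives the memory capacity, which is exponential in the number $N$ of spins. Absorbed power, measured at fixed resolution, registers a capacity at most linear in $N$. A network with one hidden layer achieves the optimal score on exponentially large drives, from essentially as few trials as possible. All results are proved analytically.

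Driven matter keeps records. Suspensions, charge-density waves, and glasses all carry traces of how they were forced [1]. To compare such materials, or to engineer them, one must separate what a material remembers from what a particular instrument detects. This paper makes that separation.

The standard example is a spin glass exposed to fields drawn repeatedly from a set, called a *drive*. Gold and England found that the glass comes to absorb less power from its drive than from unfamiliar fields [2]. Zhong, Gold, Marzen, England, and Yunger Halpern then fed the glass's configurations to a variational autoencoder (VAE) [3–5]. They simulated 256 spins and five drives of 40 fields each. The VAE identified the drive in about 45% of the trials. The absorbed power did so in about 20%, as guessing would.

Recent studies treat hidden memories in colloids [6] and the work cost of associative memory [7]. To our knowledge, however, Refs. [3–5] remain the best results on reading a drive from a spin glass. They leave two gaps. First, a score of 45% could reflect a limit of the glass, the network, or the training set. Second, one system size cannot show how the advantage over thermodynamics scales. We close both gaps in the thermodynamic limit, with three results:

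1. **The optimal score.** We derive a formula for general driven systems and reduce it, for the spin glass, to mutual informations. No network, however large or well trained, exceeds this score.
2. **An exponential separation.** The glass's capacity is $e^{\mathcal C+o(N)}$, for an exponent $\mathcal C$ of order $N$ that we identify. Absorbed power registers $O(N)$.
3. **An optimal network.** An explicit network, which knows neither the couplings nor the fields, attains the optimum on drives of up to $e^{cN}$ fields.

Several ingredients have precedents. Optimizations over subsets of inputs govern decoding [8] and resolvability [9] in memoryless multiple-access channels. Staircases arise in planted-subgraph recovery [10], and we borrow the planting trick used there [10, 11]. The locality of jump processes on sparse graphs is studied in [12], and the link between local dependence and concentration in [13]. Exponential capacities are known for associative memories whose interactions are built from the patterns [14]. Here, the couplings are random and fixed, the channel is an interacting glass, and the goal is to identify the drive.

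Section I defines the protocol and the glass. Section II treats the four facets of learning introduced in [3]. Section III relates the capacity to work and describes the results' limitations. The appendices contain the proofs.

## I. Setup: Readouts and spin-glass example

Section I A applies to any driven system. Section I B specifies the glass.

### I A. Drives, readouts, and scores

We adopt the capacity protocol of [3]. A *pool* consists of $M$ independent, identically distributed fields $A^1,\dots,A^M$. Each of $K\ge2$ drives $\mathcal D_1,\dots,\mathcal D_K$ is an independent, uniformly random set of $P$ pool indices. The ratio $f=P/M\in(0,1)$ is fixed.

A trial begins with a uniformly random label $Y\in\{1,\dots,K\}$. Indices $U=(U_1,\dots,U_n)$ are drawn independently and uniformly from $\mathcal D_Y$. Field $A^{U_k}$ acts during the $k$th time interval. The system ends in a configuration $X$, which belongs to a finite set. If fields $a_1,\dots,a_n$ are applied, $X=x$ with probability $p(x|a_1,\dots,a_n)$.

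A *readout* guesses $Y$ from $X$, possibly after seeing $m$ training trials per drive. Its *score* is the probability of a correct guess, averaged over pools and drives. The greatest score, $\mathsf{Score}^*$, is that of maximum *a posteriori* (MAP) estimation by someone who knows $p$, the pool, and the drives. Training trials tell such a person nothing new, so $\mathsf{Score}^*$ bounds every VAE's score.

Suppose that one knows $r$ of the applied fields and guesses among the drives that contain them. At large $M$, each wrong drive survives with probability $f^r$, and the score is

$$
g(r)=\frac{1-(1-f^r)^K}{Kf^r}. \tag{1}
$$

This function increases from $g(0)=1/K$ toward 1.

Following [3], the *memory capacity* is the greatest $P$ at which the score beats guessing. We require a fixed positive margin. Any margin below $g(1)-1/K$ gives the same results.

Our formulas involve the *fresh-field ensemble*, in which the applied fields $F_1,\dots,F_n$ are independent. For a set $S\subseteq\{1,\dots,n\}$ of intervals, let $F_S=(F_k)_{k\in S}$. Denote by $p(x|F_S)$ the conditional distribution of $X$, and define the mutual information

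$$
I_S=I(F_S;X). \tag{2}
$$

These quantities do not depend on $M$, $P$, or $K$.

### I B. Spin glass

The glass of [2, 3] consists of $N$ spins $s_j=\pm1$. In a field $a\in\mathbb R^N$, its energy is

$$
\mathcal H(s;a)=\sum_{i<j}J_{ij}s_is_j+a\cdot s .
$$

Each pair is coupled independently with probability $d/N$. The nonzero $J_{ij}=J_{ji}$ are standard normal. The field components are independent and normal, with mean zero and variance $\sigma^2$. Spin $j$ flips at the Arrhenius rate

$$
\omega_j=\exp\Big\{\beta\Big[s_j\Big(\sum_iJ_{ij}s_i+a_j\Big)-B\Big]\Big\}. \tag{3}
$$

All trials start from one configuration, which is independent of the fields. The spins relax without a field for a time $\tau_0\geq0$. Then each field acts for a time $\tau$. Switching from $a$ to $a'$ performs work $W=(a'-a)\cdot s$, and the absorbed power is $W/\tau$.

Reference [3] uses $d=8$, $\sigma=3$, $\beta=3$, $B=4.5$, $\tau=100$, $n=300$, $K=5$, and $f=0.8$. We allow any fixed values with $\sigma,\beta,\tau>0$, and we let $N\to\infty$. The numbers $M$, $P$, and $m$ may grow with $N$.

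The couplings are quenched, so probabilities are conditioned on $J$. Our claims about the glass hold with probability tending to one over $J$, for every initial configuration. The letter $c$ denotes positive constants independent of $N$.

## II. How much of a many-body system's learning can be read out, and how

We treat classification, capacity, discrimination, and novelty detection in turn. A boldface summary closes each part.

### II A. Classification: Which fields produced this configuration?

Two trials that shared a field should end in unusually similar configurations. This idea suggests an *overlap network*. The network has one hidden neuron per training configuration $X'$. That neuron fires on input $X$ if $X\cdot X'>\theta N$. The network's bottleneck consists of $K$ numbers,

$$
z_y(X)=\#\{\text{training configurations }X'\text{ from drive }y:\ X\cdot X'>\theta N\}. \tag{4}
$$

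The guess is a $y$ that maximizes $z_y$. This is the classical moving-window classifier [15], with one hyperparameter, $\theta$. Labels enter only through the counts (4). The scheme of [3] uses the same labels in its MAP estimation.

**Theorem 1.** *For the spin glass, there are constants $\chi,c>0$ such that (a) and (b) hold whenever $M\le e^{cN}$.*

*(a) With probability $1-o(1)$, the set $\{\mu:-A^\mu\cdot X>\chi N/2\}$ is exactly the set of applied indices.*

*(b) If $M\to\infty$ and $m/P\to\infty$, then $\mathsf{Score}^*=g(n)+o(1)$. The overlap network achieves this score, for some $\theta$ independent of the pool.*

*(c) For any system and any $M$, a readout that learns about the fields only through the training trials scores at most $1/K+(Km+1)n^2/P$.*

By (b), no VAE outscores the overlap network asymptotically. By (c), no VAE beats guessing if $m/P\to0$. Appendix C contains the proof.

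Part (a) says that the final configuration retains every applied field, including the first. One might expect frustration to scramble old fields' traces. But, over a finite time, a typical spin is influenced essentially only by a tree-like neighborhood. On a tree, the glass is a gauge-transformed ferromagnet, so all responses have one sign and cannot cancel.

Part (a) holds for any fixed drives, so it applies to the experiments in [3]. Consider five distinct 40-field drives, with $n=300$. The probability that some wrong drive contains all the applied fields is at most $4(39/40)^{300}<0.003$. The optimal score therefore exceeds $0.997$ at large enough $N$.

Thermodynamic readouts obey a much lower ceiling.

**Theorem 2.** *In any system, consider an observable that has $b$ possible values. Suppose that its distribution depends on the pool and drive only through the applied fields. Every guess based on this observable scores at most*

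$$
\frac1K+n\sqrt{\frac{b}{KP}}\,. \tag{5}
$$

The work at one switch satisfies $|W|\le\|a\|_1+\|a'\|_1\le2\sigma N$ with probability $1-o(1)$. Histogramming it with bin width $\delta$ thus gives $b=O(N/\delta)$, apart from an event of vanishing probability. Absorbed power therefore registers a capacity $O(n^2N/\delta)$. Even the work at all the switches together registers only a polynomial in $N$.

**The overlap network classifies exponentially large drives optimally. On such drives, absorbed power does no better than guessing.**

### II B. Memory capacity: How large a drive can be recognized?

Pinning down one field in the pool costs $\ln M$ nats. As $M$ grows, the configuration can pay for fewer fields. To make this accounting exact, work in the fresh-field ensemble and define

$$
w_S=M^{-|S|}\,p(X|F_S). \tag{6}
$$

Let $S^*$ be the random set that maximizes $w_S$, with ties broken by a fixed rule. Let $\Delta$ be the gap between the two greatest values of $\ln w_S$.

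**Theorem 3.** *For any system and any $\gamma>0$,*

$$
\mathsf{Score}^*=\mathbb E\,g(|S^*|)+O(\sqrt\eta),\qquad
\eta=\frac{n^2}{M}+\Pr(\Delta<\gamma)+(2n+2)^{n/2}e^{-\gamma/2}. \tag{7}
$$

*The implied constant depends only on $n$, $f$, and $K$.*

When $\eta$ is small, the best readout in effect identifies the fields in $S^*$ and gains nothing from the rest (App. D).

For the glass, $S^*$ becomes deterministic. Let $r(\lambda)$ be the size of a set $S$ that maximizes $I_S-|S|\lambda$. This step function decreases from $n$ to 0 in at most $n$ jumps. The last jump occurs at

$$
\mathcal C=\max_{S\neq\emptyset}\frac{I_S}{|S|}. \tag{8}
$$

**Theorem 4.** *For the spin glass, every jump of $r$ lies in $[cN,\,N\ln2]$. Moreover:*

*(a) Fix $\epsilon>0$. Let $M\to\infty$, with $\ln M$ at least $\epsilon N$ away from every jump, and set $r=r(\ln M)$. Then*

$$
\mathsf{Score}^*=g(r)+o(1),\qquad I(X;Y)=\ln K-\mathbb E\ln(1+\nu)+o(1). \tag{9}
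$$

*Here $\nu$ is binomial with parameters $K-1$ and $f^r$. The information $I(X;Y)$ is conditioned on the pool and the drives.*

*(b) The memory capacity is $e^{\mathcal C+o(N)}$.*

*(c) If $M\le e^N$, a readout that knows the glass but not the fields can score $\mathsf{Score}^*-o(1)$, using $m=PN^4$ training trials per drive.*

Appendix E contains the proof. Equation (9) also supplies the mutual information between configuration and drive, which undersampling put out of reach in [3].

Theorems 1(c) and 4(c) separate the material from the instrument. Up to subexponential factors, the best capacity measurable with $m$ trials per drive is $\min\{m,e^{\mathcal C}\}$. Hence a large glass's measured capacity reflects the size of the training set, unless that set is exponentially large.

**The optimal score descends a staircase as the drives grow. It reaches the guessing value at $e^{\mathcal C+o(N)}$ fields.**

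### II C. Discrimination: Which mixture acted last?

Reference [3] tests a trained glass with a mixture $wA^1+(1-w)A^2$, for one of seven weights $w$. The VAE recovers $w$ in about half the trials.

Appendix A defines a constant $a_0$, a field strength that suffices to orient many of the spins. Say that two fields *contest* a site if their components there have opposite signs and magnitudes at least $a_0$.

**Theorem 5.** *Let the last field be one of $Q$ known random candidates, selected independently of their values. Suppose that the candidates' components are independent and identically distributed from site to site. Suppose also that each pair contests a site with probability at least $\rho$. Then some readout identifies the last field with error probability at most $Qe^{-\rho N/16}$, whatever the earlier driving.*

Two mixtures with different weights have a nondegenerate joint normal distribution at each site. Hence $\rho>0$, and the discrimination error vanishes exponentially.

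Theorem 5, proved in App. F, does not require $n$ to be fixed. Taking the whole pool as the candidates gives

$$
\mathsf{Score}^*\ge g(1)-Me^{-cN}\quad\text{for every }n, \tag{10}
$$

with $c$ independent of $n$. By (5) and (10), the exponential advantage over absorbed power survives any training of length $n=e^{o(N)}$.

**After training of any length, the configuration discriminates mixtures with an error exponentially small in $N$.**

### II D. Novelty detection: Was the last field familiar?

In [3], the VAE and the absorbed power both yield receiver-operating-characteristic (ROC) curves of area about 0.96. A novelty detector should not need to know the novel fields in advance, and the following one does not (App. F).

**Theorem 6.** *Let the last field be either one of $Q$ familiar pool fields or an independent new field. A readout that knows only the couplings and the familiar fields can achieve false-positive and false-negative rates at most $2Qe^{-cN}$, whatever the earlier driving.*

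**The optimal ROC curve's area approaches one exponentially quickly in $N$.**

## III. Discussion

We have replaced a network-dependent measure of many-body learning with a property of the material. We now relate that property to thermodynamics, state the analysis's limits, and list open problems.

### III A. Decoding the capacity thermodynamically

One trial's work reveals little about the drive. Yet the *mean* work constrains the capacity's logarithm.

In the fresh-field ensemble, let $X_k$ be the configuration after interval $k$. Switching then to a new field performs mean work $\overline W_k=-\mathbb E\,F_k\cdot X_k$. Define the free energy $\mathcal F_k=\mathbb E\,\mathcal H(X_k;0)-H(X_k)/\beta$, where $H$ is the Shannon entropy.

**Proposition 7.** *At every $N$,*

$$
\frac{\overline W_n^{\,2}}{2N\sigma^2}\;\le\;\mathcal C\;\le\;\beta\max_k\big[\overline W_k-(\mathcal F_k-\mathcal F_{k-1})\big]. \tag{11}
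$$

The upper bound adapts an argument of Still *et al.* [16] (App. E). By the lower bound, extensive work absorption certifies an exponential capacity, although no single-switch work measurement of fixed resolution can access that capacity.

### III B. Feasibility

The overlap network needs the same data as the VAE, no backpropagation, and $O(KmN)$ operations per guess. The results have three limitations.

First, our constants $c$ and $\chi$ are very small at the parameters of [3]. The theorems establish large-$N$ behavior. They do not say which network wins at $N=256$, and we report no simulations.

Second, the staircase is proved at fixed $n$. Its jumps are expressed through the finite-$N$ informations $I_S$. We neither need nor prove that $I_S/N$ converges.

Third, capacity in the sense of [3] is the size of a recognizable drive. It is not a number of fields stored simultaneously. That number is $r(\ln M)$, and it obeys $r\ln M\le N\ln2$.

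### III C. Opportunities

First, the overlap network is proved optimal only up to $e^{cN}$ fields, and the readout in Theorem 4(c) uses exhaustive search. Whether an efficient network can follow the whole staircase is open.

Second, our theorems hold for uncoupled spins too. High scores alone therefore do not demonstrate collective learning. Comparing $r(\lambda)$ with and without couplings would isolate what the interactions contribute.

Third, Theorem 3 assumes nothing about the dynamics. A staircase follows for any discretized suspension or bubble raft in which $\ln p(X|F_S)$ self-averages.

## Appendix A: Locality of the spin-glass dynamics

We use three standard inequalities for functions $\phi$ of $N$ independent variables [17]:

- *McDiarmid:* If changing any one variable changes $\phi$ by at most $L$, then $\Pr(|\phi-\mathbb E\phi|\ge x)\le2e^{-2x^2/(NL^2)}$.
- *Efron–Stein:* If each $\phi_i$ does not depend on variable $i$, then $\operatorname{Var}\phi\le\sum_i\mathbb E(\phi-\phi_i)^2$.
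- *Harris:* Two bounded, coordinatewise nondecreasing functions of independent real variables have a nonnegative covariance.

### A 1. Graphical construction

Let $t=\tau_0+n\tau$. Give each site an independent, unit-density Poisson process on $[0,t]\times[0,\infty)$. The coordinates are time and *height*. Spin $j$ flips at one of its points if the height is below the current rate $\omega_j$. This construction reproduces Eq. (3).

Let $\xi_j$ comprise site $j$'s Poisson points and field components. When two trials are compared, $\xi_j$ includes both trials' points. The $\xi_j$ are independent.

Define $\Lambda_j=\sum_i|J_{ij}|$, and call $j$ *light* if $\Lambda_j\le2d$. By the law of large numbers, $\sum_j\Lambda_j\le dN$ with probability tending to one. At least half the sites are then light.

A spin *obeys* a field $a$ if $s_j=-\operatorname{sgn}a_j$. Suppose that $j$ is light and that $|a_j|\ge\alpha>2d$. Set $\omega_\pm=e^{\beta[\pm(\alpha-2d)-B]}$. A disobeying spin flips at a rate at least $\omega_+$, and an obeying spin at a rate at most $\omega_-$.

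The spin therefore obeys at an interval's end if the interval contains a point below $\omega_+$ and none below $\omega_-$. This *forcing event* depends only on the site's Poisson process. Its probability is

$$
e^{-\tau\omega_-}\big(1-e^{-\tau(\omega_+-\omega_-)}\big), \tag{A1}
$$

which tends to one as $\alpha\to\infty$. Let $a_0$ be a value of $\alpha$ at which (A1) is at least $3/4$. Let $p_0=\Pr(A^1_1\ge a_0)>0$.

### A 2. Local approximation

Fix an index sequence $u$, with repetitions allowed, and let $X$ be the final configuration. Denote Hamming distance by $\operatorname{dist}$. The bounds below are uniform in $u$.

**Lemma 1.** *For each $\varepsilon\in(0,1/12)$, there are constants $\ell,L,c$, a set of at least $(1-3\varepsilon)N$ "regular" sites determined by $J$, and a configuration $\tilde X$ such that:*

*(i) For regular $j$, the radius-$\ell$ ball around $j$ is a tree with at most $L$ sites, and $\tilde X_j$ results from running the dynamics on that ball alone. For other $j$, $\tilde X_j=1$.*

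*(ii) Each site lies in at most $L$ regular sites' balls.*

*(iii) $\mathbb E\operatorname{dist}(X,\tilde X)\le4\varepsilon N$, and $\Pr[\operatorname{dist}(X,\tilde X)>5\varepsilon N]\le2e^{-cN}$.*

*Proof.* Spin $i$'s rate never exceeds $\bar\omega_i=\exp[\beta(\Lambda_i+\max_k|A_i^{u_k}|-B)]$. Call the points below this height *rings*. The $\bar\omega_i$ are independent. They satisfy $\mathbb E\bar\omega_i\le\bar\omega e^{\beta\Lambda_i}$, where $\bar\omega=2ne^{\beta^2\sigma^2/2-\beta B}$.

Run the full dynamics and the dynamics on $j$'s ball, with the same $\xi_i$ and initial spins. Consider a site at distance less than $\ell$ from $j$. The two runs can first disagree there only at a ring, and only after they have disagreed at a neighbor.

Trace a disagreement at $j$ backward in this way. The first-disagreement times strictly decrease. We obtain a self-avoiding path $j=j_1,\dots,j_{\ell+1}$ whose first $\ell$ sites ring in reverse order. The probability that such a path exists is at most

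$$
\Pi_j=\frac{(\bar\omega t)^\ell}{\ell!}\sum_{\text{paths}}\exp\Big(\beta\sum_{i=1}^{\ell}\Lambda_{j_i}\Big).
$$

Average over $J$, and let $\zeta=\mathbb Ee^{2\beta|G|}$ for a standard normal $G$. Each coupling appears at most twice in the exponent. There are at most $N^\ell$ potential paths. Each path edge contributes a factor at most $d\zeta/N$. Each of at most $\ell N$ other pairs contributes a factor at most $1+d(\zeta-1)/N$. Hence

$$
\mathbb E_J\Pi_j\le\frac{\big(\bar\omega t\,d\zeta\,e^{d(\zeta-1)}\big)^\ell}{\ell!}.
$$

Choose $\ell\ge1$ so that this bound is at most $\varepsilon^2$.

Call $j$ regular if $\Pi_j\le\varepsilon$, its ball is a tree, and every site $i$ in the ball has degree and $\Lambda_i$ at most $L_0$. For a large enough constant $L_0\ge2$, a site is irregular with probability at most $2\varepsilon+o(1)$. Regularity depends on a bounded-radius neighborhood. Two sites' neighborhoods converge to independent Poisson branching trees [18]. By Chebyshev's inequality, the irregular fraction is at most $3\varepsilon$, with probability tending to one.

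Every site of a regular ball is joined to the center by a path of length at most $\ell$, through sites of degree at most $L_0$. Counting such paths from either end gives (i) and (ii), with $L=L_0^{\ell+1}$.

Finally, count the regular sites that have a ringing path. The count's mean is at most $\varepsilon N$. One $\xi_i$ changes the count by at most $L$. McDiarmid's inequality gives (iii). ∎

### A 3. Self-averaging

**Lemma 2.** *Let $X$ and $X'$ come from two trials with the same pool and fixed index sequences.*

*(a) For each $\delta>0$, there is a $c>0$ such that $\Pr(|X\cdot X'-\mathbb E\,X\cdot X'|>\delta N)\le6e^{-cN}$.*

*(b) $\mathbb E|A^\mu\cdot X-\mathbb E\,A^\mu\cdot X|=o(N)$.*

*(c) In the fresh-field ensemble, $\mathbb E|\ln p(X|F_S)+H(X|F_S)|=o(N)$ for every $S$.*

*Proof.* (a) Replacing $X,X'$ with $\tilde X,\tilde X'$ changes the overlap by at most $2\operatorname{dist}(X,\tilde X)+2\operatorname{dist}(X',\tilde X')$. One $\xi_i$ changes $\tilde X\cdot\tilde X'$ by at most $2L$. Apply McDiarmid's inequality and Lemma 1(iii), with $\varepsilon<\delta/40$.

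(b) By the Cauchy–Schwarz inequality, $\mathbb E|A^\mu\cdot(X-\tilde X)|\le4\sigma\sqrt\varepsilon N$. Each term of $A^\mu\cdot\tilde X$ is independent of all but boundedly many others. The sum's variance is therefore $O(N)$. Let $N\to\infty$, then $\varepsilon\to0$.

(c) Form $\hat X$ by flipping each spin of $\tilde X$ independently with probability $\varepsilon$. Include these coin tosses in the $\xi_j$. Let $q(x|F_S)$ be the conditional distribution of $\hat X$. Set

$$
\Psi=-\ln p(X|F_S),\qquad\Phi=-\ln q(\hat X|F_S).
$$

Flipping one spin of $x$ changes $\ln q$ by at most $\ln(1/\varepsilon)$. Changing $F_S$ at one site changes at most $L$ spins of $\tilde X$, whatever the other variables. That change therefore shifts $\ln q$ by at most $L\ln(1/\varepsilon)$. So one $\xi_j$ changes $\Phi$ by at most $(2L+1)\ln(1/\varepsilon)$, and $\mathbb E|\Phi-\mathbb E\Phi|=O(\sqrt N)$.

Next, $\mathbb E\operatorname{dist}(X,\hat X)\le5\varepsilon N$. With $h_2$ denoting the binary entropy,

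$$
\mathbb E\Phi-\mathbb E\Psi=H(\hat X|F_S)-H(X|F_S)\le H(\hat X|X)\le Nh_2(5\varepsilon).
$$

Also,

$$
\Psi-\Phi\le\ln\frac{q(X|F_S)}{p(X|F_S)}+\operatorname{dist}(X,\hat X)\ln\frac1\varepsilon .
$$

The ratio has mean at most 1, and so does the positive part of its logarithm. Combining the three estimates gives

$$
\mathbb E|\Psi-\mathbb E\Psi|=2\,\mathbb E(\Psi-\mathbb E\Psi)_+\le2N\big[5\varepsilon\ln(1/\varepsilon)+h_2(5\varepsilon)\big]+O(\sqrt N).
$$

Let $N\to\infty$, then $\varepsilon\to0$. ∎

## Appendix B: Persistence of every applied field

**Lemma 3.** *There is a $\chi>0$ with the following properties. Let sequences $u$ and $v$ produce $X$ and $X'$, with the same pool and independent thermal noise.*

*(a) If $\mu$ appears in $u$, then $-\mathbb E\,A^\mu\cdot X\ge\chi N$.*

*(b) If $u$ and $v$ share an index, then $\mathbb E\,X\cdot X'-\mathbb EX\cdot\mathbb EX'\ge\chi N$.*

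*Proof.* Fix a regular site $j$. Its ball is a tree. Hence there are signs $e_i$, with $e_j=1$, such that $e_ie_kJ_{ik}=-|J_{ik}|$ on every edge of the ball. Set $s_i'=e_is_i$ and $h_i^\mu=-e_iA_i^\mu$. While field $\mu$ acts, the rates on the ball are

$$
\omega_i=\exp\Big\{-\beta\Big[s_i'\Big(\sum_k|J_{ik}|s_k'+h_i^\mu\Big)+B\Big]\Big\}.
$$

Upward rates increase with the neighbors and the field, and downward rates decrease. Two copies with ordered fields can therefore be coupled, as a Markov chain, so that their spins stay ordered [19]. Thus $\mathbb E[\tilde X_j|\text{pool}]$ is nondecreasing in every $h_i^\mu$.

Let $\mu$ appear in $u$, and define the nondecreasing function $\varphi_u(h)=\mathbb E[\tilde X_j\,|\,h_j^\mu=h]$. If $j$ is also light, we claim that

$$
\varphi_u(a_0)-\varphi_u(-a_0)\ge\kappa:=2^{-n}e^{-2n\tau\omega_0},\qquad\omega_0=e^{\beta(2d+\sigma-B)}. \tag{B1}
$$

To see this, couple two copies that differ only in having $h_j^\mu=\pm a_0$. Condition on the other applied fields' having magnitudes at most $\sigma$ at site $j$. This event has probability at least $2^{-n}$.

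Consider the end of the last interval in which $\mu$ acts. In each copy, spin $j$ obeys with probability at least $3/4$. The copies therefore differ at $j$ with probability at least $1/2$. Afterward, each copy of spin $j$ flips at a rate at most $\omega_0$. Neither flips with probability at least $e^{-2n\tau\omega_0}$. The final spins' difference equals 2 on this event and is never negative. Equation (B1) follows.

Let $h,h'$ be independent field components. For nondecreasing $\varphi$ and $\psi$,

$$
\operatorname{Cov}(\varphi,\psi)=\tfrac12\mathbb E[\varphi(h)-\varphi(h')][\psi(h)-\psi(h')]
\ge p_0^2\,[\varphi(a_0)-\varphi(-a_0)][\psi(a_0)-\psi(-a_0)].
$$

Taking $\psi(h)=h$ gives $-\mathbb EA_j^\mu\tilde X_j\ge2a_0\kappa p_0^2$.

Suppose that $v$ contains $\mu$ too. Given the pool, the trials are independent. Conditioning on $h_j^\mu$, and applying Harris's inequality to the remaining field components, gives

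$$
\operatorname{Cov}(\tilde X_j,\tilde X_j')\ge\operatorname{Cov}(\varphi_u,\varphi_v)\ge\kappa^2p_0^2 .
$$

At least $N/4$ sites are regular and light. Other regular sites contribute nonnegative amounts, and irregular sites contribute zero. Restoring $X$ and $X'$ changes the sums over $j$ by $O(\sqrt\varepsilon N)$. The constants $\kappa$, $a_0$, and $p_0$ do not depend on $\varepsilon$, so a small enough $\varepsilon$ proves both claims. ∎

## Appendix C: Proofs about classification

### C 1. Proof of Theorem 1

(a) Condition on $U$. Each of the at most $n$ applied fields passes the threshold with probability $1-o(1)$, by Lemmas 2(b) and 3(a). An unapplied $A^\mu$ is independent of $X$, so $A^\mu\cdot X$ is normal with variance $N\sigma^2$. Some unapplied field passes with probability at most $Me^{-N\chi^2/(8\sigma^2)}$. This bound vanishes if $c$ is small.

(b) Condition on the pool, drives, $U$, $X$, and training data. Then $Y$ is uniform over the drives that contain all of $U$. Every rule that selects such a drive is therefore optimal and scores $g(n)+o(1)$. We show that the network selects one with probability $1-o(1)$.

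Condition on the drives and on $U$, whose entries are distinct with probability $1-o(1)$. Let $k_y$ of these entries lie in $\mathcal D_y$. Let $q_0N=|\mathbb EX|^2$. A training sequence from drive $y$ has one of four types:

1. Its entries are distinct and avoid $U$. The mean overlap with $X$ is $q_0N$.
2. Its entries are distinct and meet $U$. The probability is $nk_y/P+O(P^{-2})$. The mean overlap is at least $(q_0+\chi)N$, by Lemma 3(b).
3. It avoids $U$, and only positions $k$ and $l$ coincide. The probability is $1/P+O(P^{-2})$ per pair. The mean overlap $q_{kl}N$ does not depend on $y$.
4. It has none of these types. The probability is $O(P^{-2})$.

There are $\binom n2$ numbers $q_{kl}$. Some $\theta\in(q_0,q_0+\chi)$ therefore lies at least $\chi/(2n^2)$ from all of them and from both endpoints. By Lemma 2(a), a neuron of type 1, 2, or 3 responds as its mean overlap dictates, except with probability $6e^{-c'N}$. Take $c<c'$. The expected number of exceptional or type-4 neurons is then $o(m/P)$.

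The numbers of neurons of types 2 and 3 are binomial, with fluctuations $O(\sqrt{m/P})=o(m/P)$. Hence, in probability,

$$
\frac Pm\,z_y=nk_y+\#\{k<l:q_{kl}>\theta\}+o(1).
$$

The middle term does not depend on $y$, and $k_Y=n$. The maximizer therefore has $k_y=n$.

(c) Any two drawn indices coincide with probability at most $1/P$. So, except with probability $(Km+1)n^2/P$, the test indices are distinct and absent from all training trials. On that event, generate the test fields from a separate list of $n$ fresh fields. Then $X$ coincides with a configuration that is independent of $Y$ and of the training data. Such a configuration yields the score $1/K$. ∎

### C 2. Proof of Theorem 2

Let $p_y(o)=P^{-n}\sum_{u\in\mathcal D_y^n}\Pr(o|A^u)$ be the probability of outcome $o$ under drive $y$. Here $A^u=(A^{u_1},\dots,A^{u_n})$. The mean $\bar p(o)$ over pools does not depend on $y$.

Let $V_\mu$ be the part of $p_y(o)$ due to sequences that contain $\mu$. Then $V_\mu\le n/P$ and $\sum_\mu V_\mu\le np_y(o)$. Moreover, $p_y(o)-V_\mu$ does not depend on $A^\mu$. By the Efron–Stein inequality,

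$$
\operatorname{Var}p_y(o)\le\sum_\mu\mathbb EV_\mu^2\le n^2\bar p(o)/P .
$$

The MAP score is thus

$$
\frac1K\sum_o\mathbb E\max_yp_y(o)\le\frac1K\sum_o\Big[\bar p(o)+\sqrt{Kn^2\bar p(o)/P}\Big].
$$

Since $\sum_o\sqrt{\bar p(o)}\le\sqrt b$, Eq. (5) follows. ∎

## Appendix D: Proof of Theorem 3

### D 1. Decoupling the drives

Introduce an auxiliary ensemble. In it, $U$ is uniform over $\{1,\dots,M\}^n$, $X$ is drawn from $p(\cdot|A^U)$, and the drives are independent of everything else. Given the pool, the distribution of $X$ and the posterior of $U$ are

$$
\mathcal Z(x)=M^{-n}\sum_up(x|A^u),\qquad\pi(u)=\frac{M^{-n}p(X|A^u)}{\mathcal Z(X)}.
$$

The optimal score is

$$
\mathsf{Score}^*=\frac1K\mathbb E\sum_x\max_yP^{-n}\!\!\sum_{u\in\mathcal D_y^n}\!p(x|A^u)
=\frac{\mathbb E\max_y\pi(\mathcal D_y^n)}{Kf^n}. \tag{D1}
$$

The last expectation, and those below, refer to the auxiliary ensemble.

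### D 2. What a posterior sample shares with the truth

Set $F_k=A^{U_k}$, and define $w_S$ by Eq. (6). Let $\mathcal E$ be the event that $U$ has distinct entries, so that $\Pr(\mathcal E)\ge1-n^2/M$. Given any such $U$, the pair $(F,X)$ follows the fresh-field ensemble and is independent of the unapplied fields.

For a sequence $u$, let $R(u)=\{k:U_k\text{ appears somewhere in }u\}$. Let $\mathcal Z_R$ be the part of $\mathcal Z(X)$ due to sequences with $R(u)=R$. On $\mathcal E$, these form a fraction at most $(n/M)^{|R|}$ of all sequences. They involve only $F_R$ and unapplied fields. Averaging over the latter gives

$$
\mathbb E[\mathcal Z_R\,|\,U,F,X]\le(n/M)^{|R|}\,q_R(X|F_R),
$$

for some probability distribution $q_R(\cdot|F_R)$. Given $U$ and $F_R$, the configuration has distribution $p(\cdot|F_R)$. So $q_R/p$ has mean at most 1, and $\mathbb E[\mathbb 1_{\mathcal E}\mathcal Z_R/w_R]\le n^{|R|}$. Hence

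$$
V_1:=\mathbb 1_{\mathcal E}\sum_R\frac{\mathcal Z_R}{w_R}\quad\text{satisfies}\quad\mathbb EV_1\le(n+1)^n. \tag{D2}
$$

The planting trick bounds $\mathcal Z$ from below. Let $\mathcal Z^S$ be the distribution of $X$ given the pool and $(U_k)_{k\in S}$. Keeping only the sequences that agree with $U$ on $S$ shows that $\mathcal Z\ge M^{-|S|}\mathcal Z^S$. Therefore

$$
\mathbb E\frac{w_S}{\mathcal Z(X)}\le\mathbb E\frac{p(X|F_S)}{\mathcal Z^S(X)}\le1 ,
$$

and

$$
V_2:=\sum_S\frac{w_S}{\mathcal Z(X)}\quad\text{satisfies}\quad\mathbb EV_2\le2^n. \tag{D3}
$$

If $\mathcal E$ occurs and $\Delta\ge\gamma$, then

$$
\pi\{u:R(u)\ne S^*\}=\sum_{R\ne S^*}\frac{\mathcal Z_R}{w_R}\,\frac{w_R}{\mathcal Z(X)}\le e^{-\gamma}V_1V_2 .
$$

The left-hand side is at most 1, so it is also at most $e^{-\gamma/2}\sqrt{V_1V_2}$. Let $U'$ be a sample from $\pi$. The Cauchy–Schwarz inequality, with (D2) and (D3), gives

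$$
\Pr[\mathcal E\text{ and }R(U')=S^*]\ge1-\eta. \tag{D4}
$$

### D 3. Averaging over the drives

For any sequence $u$, compute $S^*$ from $(A^u,X)$, and define $T(u)=\{u_k:k\in S^*\}$. Call an ordered pair $(u,v)$ *good* if $u$ has distinct entries and the indices common to $u$ and $v$ form $T(u)$. By (D4), $(U,U')$ is good with probability at least $1-\eta$.

Draw another posterior sample, $U''$. Given the pool and $X$, the sequences $U,U',U''$ are independent and identically distributed. All six ordered pairs are therefore good with probability at least $1-6\eta$. In that case, $U'$ and $U''$ each have distinct entries, and they share exactly $T:=T(U)$.

Let $r=|T|$. For one drive $\mathcal D$, define

$$
\psi(u)=\mathbb 1[u\in\mathcal D^n]-f^{n-r}\,\mathbb 1[T\subseteq\mathcal D].
$$

Any $i\le2n$ given indices lie in $\mathcal D$ with probability $f^i+O(1/M)$. When all pairs are good, the average of $\psi(U')\psi(U'')$ over $\mathcal D$ is thus

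$$
f^{2n-r}-2f^{n-r}f^n+f^{2n-2r}f^r+O(1/M)=O(1/M).
$$

Since $|\psi|\le1$,

$$
\mathbb E\big(\pi(\mathcal D^n)-f^{n-r}\mathbb 1[T\subseteq\mathcal D]\big)^2=\mathbb E\,\psi(U')\psi(U'')=O(\eta). \tag{D5}
$$

Substitute (D5) into (D1), for each drive. Some drive contains $T$ with probability $1-(1-f^r)^K+O(1/M)$. Hence $\mathsf{Score}^*=\mathbb Eg(r)+O(\sqrt\eta)$. Given $\mathcal E$, the number $r$ is distributed as $|S^*|$ is in the fresh-field ensemble. ∎

## Appendix E: Proofs about the capacity

### E 1. Proof of Theorem 4

*Location of the jumps.* Let $\chi_k=-\mathbb E\,F_k\cdot X/N$. The vector $F_k+\chi_kX$ has mean square $N(\sigma^2-\chi_k^2)$. Normal distributions maximize entropy at fixed mean square. The differential entropy of $F_k$ given $X$ is therefore at most $\frac N2\ln[2\pi e(\sigma^2-\chi_k^2)]$. Hence

$$
I_{\{k\}}\ge-\frac N2\ln\Big(1-\frac{\chi_k^2}{\sigma^2}\Big)\ge\frac{N\chi_k^2}{2\sigma^2}. \tag{E1}
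$$

This bound is at least $cN$, by Lemma 3(a).

The fields are independent, so $I_{S\cup\{k\}}-I_S=I(F_k;X,F_S)$ for $k\notin S$. This increment is nondecreasing in $S$. Every increment is therefore at least $cN$, and

$$
I_R+I_S\le I_{R\cup S}+I_{R\cap S}. \tag{E2}
$$

Thus $r(\lambda)=n$ for $\lambda<cN$. Also, $\mathcal C\le H(X)\le N\ln2$.

(a) Let $S$ maximize $G_S=I_S-|S|\ln M$. This set still maximizes $I_S-|S|\lambda$ at $\lambda=\ln M\pm\epsilon N$. Hence $G_R\le G_S-\epsilon N$ whenever $|R|\ne|S|$. If $|R|=|S|$ and $R\ne S$, apply that bound to $R\cup S$ and $R\cap S$. Inequality (E2) then gives $G_R\le G_S-2\epsilon N$.

By Lemma 2(c), $\ln w_R=G_R-H(X)+o(N)$ in probability, for each of the $2^n$ sets $R$. So $S^*=S$ and $\Delta\ge\epsilon N/2$, with probability $1-o(1)$. Theorem 3, with $\gamma=\epsilon N/2$, gives the score.

The conditional entropy of $Y$ is given by (D1), with $\max_yv_y$ replaced by $-\sum_yv_y\ln(v_y/\sum_{y'}v_{y'})$, where $v_y=\pi(\mathcal D_y^n)$. This function is uniformly continuous on $[0,1]^K$. By (D5), the entropy is $\mathbb E[\nu'\ln\nu']/(Kf^r)+o(1)$, where $\nu'$ is binomial with parameters $K$ and $f^r$. The leading term equals $\mathbb E\ln(1+\nu)$.

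(b) By (a), the score tends to $1/K$ along every sequence with $\ln M\ge\mathcal C+\epsilon N$. For the converse, take $\epsilon$ small. The interval $[\mathcal C-\epsilon N,\mathcal C]$ contains a point at least $\epsilon N/(2n+2)$ from every jump. Near that point, $r\ge1$, and the score is at least $g(1)-o(1)$. Finally, $\ln P=\ln M+O(1)$, and $\epsilon$ is arbitrary.

(c) We use minimum-distance estimation [20]. Suppose that one of $\mathcal N$ candidate distributions lies within total-variation distance $\delta$ of an unknown distribution. From $m$ samples, one can select a candidate whose expected distance is at most $3\delta+O(\sqrt{(\ln\mathcal N)/m})$.

With probability $1-o(1)$, every pool component lies in $[-N,N]$. Also, $\Lambda_j\le dN$. Rounding the components to multiples of $e^{-N^2}$ therefore changes each rate by at most $e^{-N^2+O(N)}$. By the graphical construction, the distribution of $X$ changes by $o(1)$.

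There are $e^{O(PN^3)}$ rounded drives. So $PN^4$ trials determine each drive's configuration distribution to within $o(1)$. MAP estimation with the estimated distributions loses only $o(1)$ in score. ∎

### E 2. Proof of Proposition 7

The lower bound is (E1) with $k=n$, since $N\chi_n=\overline W_n$.

For the upper bound, fix $S$. Let $S_k=S\cap\{1,\dots,k\}$ and $i_k=I(F_{S_k};X_k)$, so that $i_0=0$ and $i_n=I_S$. If $k\notin S$, then $i_k\le i_{k-1}$, by data processing.

If $k\in S$, condition on $F_{S_k}$. During interval $k$, the dynamics preserve the Gibbs distribution of $\mathcal H(\cdot\,;F_k)$. The relative entropy to that distribution cannot increase, so neither can the conditional free energy. The field $F_k$ has mean zero and is independent of $(X_{k-1},F_{S_{k-1}})$. Averaging therefore gives

$$
\mathcal F_k-\overline W_k+i_k/\beta\le\mathcal F_{k-1}+i_{k-1}/\beta .
$$

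Summing over $k$ gives $I_S\le\beta\sum_{k\in S}[\overline W_k-(\mathcal F_k-\mathcal F_{k-1})]$. Divide by $|S|$. ∎

## Appendix F: Proofs about discrimination and novelty detection

*Proof of Theorem 5.* Compare the candidates in pairs. Each contested light site votes for the candidate that its spin obeys. Output a candidate that wins all its comparisons.

Consider the true field and one rival. Set $v_j=0$ if light site $j$ is uncontested. Otherwise, set $v_j=1$ if the last interval's forcing event occurs, and $v_j=-1$ if not. The true field's margin is at least $\sum_jv_j$, whatever the history. The $v_j$ are independent, and

$$
\mathbb E\,3^{-v_j/2}\le1-\rho\big(1-\sqrt3/2\big)\le e^{-\rho/8}.
$$

At least $N/2$ sites are light. By Markov's inequality, $\sum_jv_j\le0$ with probability at most $e^{-\rho N/16}$. Sum over the rivals. ∎

*Proof of Theorem 6.* Choose $\alpha=a_1$ so that (A1) is at least $1-p_0/4$. For a familiar field $a$, examine the light sites with $|a_j|\ge a_1$. There are at least $cN$ of them, except with probability $e^{-cN}$. Accept $a$ if the fraction of these spins that disobey it is below $p_0/2$. Report "familiar" if some field is accepted.

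If $a$ acted last, an examined spin can disobey only if its forcing event fails. These failures are independent and have probabilities at most $p_0/4$.

Suppose instead that a new field acted last. At each examined site, it opposes $a$ with strength at least $a_0$ with probability $p_0$. The spins are therefore forced to disobey $a$, independently, with probabilities at least $3p_0/4$.

In either case, McDiarmid's inequality bounds the probability of a wrong verdict on $a$ by $e^{-cN}$, given enough examined sites. Sum over the $Q$ familiar fields. ∎
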